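\documentclass[aps,prl,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{braket}
\def\NN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\bR{\mathbf{R}}
\def\be{\mathbf{e}}
\def\eps{\varepsilon}

\begin{document}

\title{Tail-free Kitaev honeycomb and other short-range spin models with polar molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that polar molecules held in a planar lattice and driven by spatially uniform microwave pulses can simulate the nearest-neighbor Kitaev honeycomb model to arbitrary accuracy, with the $1/R^3$ tails removed. More generally, a finite-range interaction between spins of any size $S$ can be chosen independently for every lattice displacement, subject only to exchange symmetry. In the limit of fast pulses, an error $\eps$ per molecule costs a slowdown that is independent of the system size and grows more slowly than any power of $1/\eps$. This goes beyond [A.~V.~Gorshkov, K.~R.~A.~Hazzard, and A.~M.~Rey, arXiv:1301.5636], where only the angular dependence is tunable and where the tails were later found numerically to destroy the spin liquid. Our main tool is a composite pulse that rounds the dipolar field at each molecule to its short-range part. If the two honeycomb sublattices can be driven separately, four rotational states suffice to produce the Floquet Kitaev model with an error exponentially small in the driving period.
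\end{abstract}

\maketitle

\section{Introduction}

Experiments with ultracold polar molecules now resolve dipolar spin exchange and reshape it with microwave pulse sequences \cite{yan13,christakis23,miller24}. A long-standing target for this platform is the Kitaev honeycomb model \cite{kitaev06}. Building on Ref.~\cite{manmana13}, Gorshkov, Hazzard, and Rey \cite{ghr} obtained the Kitaev couplings on nearest-neighbor links by dressing 25 rotational states with uniform microwave fields. Their Hamiltonian also contains $1/R^3$ couplings between distant spins, and they left open whether the spin liquid tolerates them. A functional renormalization group study \cite{fukui22} later found magnetic order for both signs of the interaction and for all anisotropies considered. Its authors concluded that the long-range part must be modified, and left such an implementation as an open problem.

Tails can be suppressed with field gradients or site-resolved pulses \cite{ajoy13,hayes14,lee16,votto24}, and Kitaev-type models can be assembled by addressing or moving individual particles \cite{weimer13,nishad23,kalinowski23,evered25}. Less is known for uniform fields and a static lattice. Average-Hamiltonian methods with global or subensemble control \cite{choi17,gong26} retain the radial dependence of the native interaction. The perturbative proposal of Ref.~\cite{micheli06} has small but nonzero tails, obtained by numerical optimization. The dual-species Rydberg proposal of Ref.~\cite{cesa26} places extra atoms on the links and relies on the blockade approximation. Lie-algebraic results on global control \cite{kraus07,hu25} determine which evolutions can be reached, but do not give size-independent run times.

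In the present paper, we remove the tails with the lattice and the uniform fields of Ref.~\cite{ghr}, replacing continuous dressing by pulses. We first show that every finite-range pair Hamiltonian allowed by symmetry can be simulated, for any spin $S$, with a slowdown that is subpolynomial in the inverse error. The static Kitaev model in a magnetic field is a special case. We then specialize to the honeycomb lattice and show that distinguishing the two sublattices reduces the cost of a Floquet period to a logarithm of the inverse error. The microwave cycles behind both constructions are described last, before an outlook.

The idea is to treat the whole tail as a pulse-area error. In an Ising-type interaction, distant spins only shift the field felt by a given molecule, and a composite pulse can be made insensitive to that shift. Composite pulses have been used to protect Ising gates against miscalibration \cite{jones03,ichikawa13}. Driving one sublattice at a time to obtain commuting single-spin problems appears in Ref.~\cite{kanaar23}, and imprinting phases with globally driven ancillas appears in Ref.~\cite{cesa26}. What we add is a way to bring the full dipolar interaction into a form where these tools apply, with error bounds valid for every many-body state.

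\section{Setup}

Consider $\NN$ identical molecules occupying a finite subset of a planar Bravais lattice with a basis. We call this subset the sample. Each molecule is a rigid rotor with Hamiltonian $B\mathbf{N}^2$ and dipole moment $d$, and no DC field is applied. We set $\hbar$, $d$, and the nearest-neighbor distance $a$ to one, restoring $d^2$ when quoting couplings.

Our working levels are $\ket{0,0}$, the $N=1$ triplet, and finitely many storage levels taken from $N=3,5,\dots$. For a real unit vector $\be$, let $\ket{\be}$ be the $N=1$ state with $\bra{\be}\mathbf{d}\ket{0,0}=\be/\sqrt3$. A dipole-dipole process conserves rotational energy only if the two molecules have $|N-N'|=1$. The storage levels are therefore inert, and the resonant interaction is
\begin{equation}
V_{ij}=\sum_{b,c=x,y,z}\frac{D_{bc}}{3R_{ij}^3}\ket{b}\!\bra{0,0}_i\otimes\ket{0,0}\!\bra{c}_j+\textrm{h.c.},\label{eq:V}
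\end{equation}
where $D=1-3\hat\bR_{ij}\hat\bR_{ij}^T$ is traceless.

We make two idealizations. We keep only the resonant interaction (\ref{eq:V}). We also assume that microwaves can apply any unitary to the working levels \cite{judson90,boscain14}, the same on all molecules, in a time negligible compared with $a^3/d^2$. Both express the weakness of dipolar interactions relative to single-molecule energies, which also underlies Ref.~\cite{ghr}. All bounds below are proved within this model, and durations count the time between pulses.

The starting point is the family of Hamiltonians
\begin{equation}
G=\sum_{i<j}\sum_m w^{(m)}(\bR_{ij})\,g^{(m)}_{ij}+\sum_i b_i,\label{eq:direct}
\end{equation}
which we call direct. Each of the finitely many kernels has the form $w(\bR)=\textrm{Tr}(QD)/R^3$ with $Q$ real and symmetric, so that $R^3w$ is a general real combination of rank-2 spherical harmonics. Each $g^{(m)}$ is an arbitrary Hermitian operator symmetric under the exchange of the two molecules, and $b$ is an arbitrary on-site term. We will show in the section on microwave pulses that, for any local dimension and either sign of $t$, rapid cycling produces $e^{-iGt}$ in a time proportional to $|t|$. This establishes, with pulses, the full control of the five harmonics envisioned in Ref.~\cite{ghr}.

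Direct Hamiltonians cannot give the Kitaev model. If $\boldsymbol\delta$ leads from a site to one of its neighbors, then $-2\boldsymbol\delta$ leads to a third neighbor in the same sublattice as that neighbor. Any scheme that is linear in $V$ thus couples third neighbors with exactly $1/8$ of the link strength, even if the two sublattices are driven differently. We need a nonlinear response to $V$.

\section{Rounding a field}

In this section, we construct the required response for a single qubit. Suppose that one segment of evolution applies $e^{-ix\sigma^z/2}$, where $x$ is unknown, and that we may insert known rotations between segments. Let $\varphi$ be a real, $2\pi$-periodic, piecewise constant function with $|\varphi|\le|\theta|$, and let $0<\beta<\pi$. We claim that, for each $n\ge1$, there is a sequence $W(x)$ of at most $2n$ segments with
\begin{equation}
\big\|W(x)-e^{-i\varphi(x)\sigma^z}\big\|\le\eps_n\equiv4|\theta|\sqrt{n+1}\,e^{-n\beta/2}\label{eq:round}
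\end{equation}
at every $x$ for which $\varphi$ is constant on $(x-\beta,x+\beta)$.

We use the following theorem of quantum signal processing \cite{low16,haah19,motlagh24}. Every trigonometric polynomial $F(x)$ of degree at most $n$ with $|F|\le1$ is the upper-left entry of an SU(2) sequence of at most $2n$ segments. The rotations are found by completing $F$ to an SU(2)-valued polynomial with the Fej\'er--Riesz lemma and then factoring off one segment at a time.

To choose $F$, take the squared Dolph--Chebyshev window
\begin{equation}
K(y)=\left[T_n\!\left(\frac{\cos(y/2)}{\cos(\beta/2)}\right)\right]^2,
\end{equation}
where $T_n$ is the Chebyshev polynomial. It is a nonnegative trigonometric polynomial of degree $n$, and $K\le1$ for $\beta\le|y|\le\pi$. Since $\sec(\beta/2)\ge\cosh(\beta/2)$, we have $K(0)\ge\cosh^2(n\beta/2)\ge e^{n\beta}/4$. The expression in square brackets contains $n+1$ frequencies, so the Cauchy--Schwarz inequality shows that the mean of $K$ is at least $K(0)/(n+1)$. The probability density on $[-\pi,\pi]$ proportional to $K$ therefore gives the region $|y|\ge\beta$ a weight
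\begin{equation}
\rho\le4(n+1)e^{-n\beta}.
\end{equation}

Let $F(x)$ be the average of $e^{-i\varphi(x-y)}$ over this density. It has degree at most $n$ and satisfies $|F|\le1$. For the corresponding $W\in\textrm{SU(2)}$,
\begin{align}
\big\|W-e^{-i\varphi\sigma^z}\big\|^2&=2-2\,\textrm{Re}\big[F(x)e^{i\varphi(x)}\big]\nonumber\\
&=2\big\langle1-\cos[\varphi(x)-\varphi(x-y)]\big\rangle_y .
\end{align}
The averaged quantity vanishes for $|y|<\beta$ and never exceeds $2\theta^2$. The right-hand side is thus at most $4\theta^2\rho$, which proves Eq.~(\ref{eq:round}).

\section{Spin Hamiltonians with arbitrary radial dependence}

We now consider any spin-$S$ Hamiltonian
\begin{equation}
H=\sum_{i<j}g_{ij}(\bR_{ij})+\sum_ib_i,\label{eq:target}
\end{equation}
where the Hermitian operator $g(\bR)=g(-\bR)$ is exchange symmetric and vanishes beyond a finite range. Its values at different displacements $\pm\bR$ are otherwise unrelated. Besides the spin, each molecule carries two auxiliary qubits in its rotational levels: a flag, initially in $\ket0$, and a probe, initially in the state $\tau^z=1$.

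Our first result is the following. \textit{For every $\gamma>0$, there is a constant $C$, depending only on $\gamma$, $H$, and the lattice, with this property. For all $0<\eps<1$ and $t\ge1$, there is a uniform pulse sequence of duration}
\begin{equation}
T\le C\,t\,\eps^{-\gamma}\label{eq:time}
\end{equation}
\textit{whose evolution operator $U$ obeys}
\begin{equation}
\big\|(U-e^{-iHt})\ket\psi\big\|\le\eps\,\NN t\label{eq:main}
\end{equation}
\textit{on every sample and for every normalized state $\ket\psi$ with the auxiliary qubits so initialized.}

The symmetry conditions on $g$ cannot be dropped. On a sample of two molecules, every uniform sequence commutes with their exchange and depends only on $\pm\bR$. Equation (\ref{eq:target}) is thus the complete class of finite-range pair Hamiltonians that can be simulated in this sense. It includes the nearest-neighbor SU($2S+1$) model for every $S$.

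We first construct the gate
\begin{equation}
\exp\Big(-i\theta\!\!\sum_{i<j:\,\bR_{ij}=\pm\bR_0}\!\!P_iP_j\Big)\label{eq:gate}
\end{equation}
for one displacement $\bR_0$ and one projector $P$ on the spin. A commutator of fixed order will make $\pm\bR_0$ dominate the interaction, and Eq.~(\ref{eq:round}) will remove the rest.

We begin by choosing a kernel. The matrix $D/R^3$ determines $\bR$ up to a sign. Within the hyperplane of matrices $Q$ with $w(\bR_0)=1$, each equation $w(\bR)=1$ with $\bR\ne\pm\bR_0$ therefore holds only on a set of measure zero. There are countably many displacements, so we can choose $w$ to equal $1$ only at $\pm\bR_0$. Since $w$ decays, it takes finitely many other values $z_1,\dots,z_k$ of modulus greater than $1/2$. Set $z_{k+1}=\dots=z_m=0$ and
\begin{equation}
u(\bR)=w(\bR)^2\prod_{l=1}^m\frac{w(\bR)-z_l}{1-z_l}.\label{eq:u}
\end{equation}
Then $u(\pm\bR_0)=1$. The other values are absolutely summable, and each factor with $l>k$ at least halves all of them. We can thus fix $m$ so that, for every site $i$,
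\begin{equation}
\sum_{j:\,\bR_{ij}\ne\pm\bR_0}|u(\bR_{ij})|\le\frac14.\label{eq:dom}
\end{equation}

Next we generate an interaction with kernel $u$. Write $w_{ij}=w(\bR_{ij})$, and let $f=\ket0\!\bra1$ and $\nu=f^\dagger f$ act on the flag. Define
\begin{align}
X_-&=\sum_{i<j}w_{ij}f_if_j,\nonumber\\
X_+&=\sum_{i<j}w_{ij}P_iP_j(\tau^z_i+\tau^z_j)f_i^\dagger f_j^\dagger,\\
E_l&=\frac1{1-z_l}\Big(\sum_{i<j}w_{ij}\nu_i\nu_j-\frac{z_l}2\sum_i\nu_i\Big),\nonumber
\end{align}
together with
\begin{equation}
M=[X_-,[E_m,\dots[E_1,X_+]\dots]]
\end{equation}
and $L=(M+M^\dagger)/2$. The operator $M$ conserves $\sum_i\nu_i$, so $L$ leaves invariant the subspace in which no flag is raised. Both $X_-$ and $E_l$ annihilate this subspace, and hence $M$ acts there as $X_-E_m\cdots E_1X_+$. The operator $X_+$ raises the flags of one pair $ij$. Each $E_l$ multiplies the resulting state by $(w_{ij}-z_l)/(1-z_l)$, and $X_-$ must lower the flags of the same pair. No third molecule is involved. On this subspace, we therefore have exactly
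\begin{equation}
L=\sum_i\tau_i^zh_i,\qquad h_i=P_i\sum_{j\ne i}u(\bR_{ij})P_j.\label{eq:L}
\end{equation}

To evolve under $L$, we use a commutator product formula, as in Ref.~\cite{childs13}. The operators $E_l$, $X_\pm+X_\pm^\dagger$, and $i(X_\pm-X_\pm^\dagger)$ are direct Hamiltonians, which we denote by $G_a$. By construction, $-iL$ is a real Lie polynomial in the $-iG_a$, homogeneous of degree $\mu=m+2$. Fix an integer $p\ge\mu$. If a set of elements generates the Lie algebra of a connected Lie group, every group element is a finite product of elements of their one-parameter subgroups \cite{jurdjevic72}. Applied to the free nilpotent group of step $p$, this gives a finite product
\begin{equation}
\Pi(s)=\prod_qe^{-ic_qsG_{a_q}}
\end{equation}
whose Taylor series in $s$ agrees with that of $e^{-is^\mu L}$ through order $s^p$. The real coefficients $c_q$ do not depend on the sample.

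The error is only linear in $\NN$, by the argument of Ref.~\cite{childs21}. The operator $\Pi'(s)\Pi(s)^\dagger$ is a finite sum of repeated conjugations of the $G_a$. Expand the conjugations by Taylor's theorem, innermost first, stopping each term when it reaches order $s^p$. The terms of lower order add up to $-i\mu s^{\mu-1}L$. Since conjugation preserves the norm, each remainder is bounded by a constant times $s^p$ times the norm of a $p$-fold nested commutator of the $G_a$. That norm is $O(\NN)$: each commutator enlarges the support of a term by at most one site, and $\sum_jR_{ij}^{-3}$ is bounded in two dimensions. Integrating over $s$ gives
\begin{equation}
\big\|\Pi(s)-e^{-is^\mu L}\big\|=O(\NN s^{p+1}).
\end{equation}
Repeating $\Pi(s)$ a number $r$ of times, with $rs^\mu=\pi/3$, produces $e^{-i\pi L/3}$ with error $O(\NN s^{p+1-\mu})$ in a time $O(s^{1-\mu})$. An error $\delta$ per molecule thus costs a time $O(\delta^{-\kappa})$, where
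\begin{equation}
\kappa=\frac{\mu-1}{p+1-\mu}.
\end{equation}
Because $\mu$ is fixed, $\kappa$ can be made as small as we wish.

We can now round the field. Use $e^{-i\pi L/3}$ as the segment of the previous section, and insert uniform rotations of the probes. All $P_j$ are conserved. In each of their joint eigenspaces, the $h_i$ are numbers and the sequence acts exactly as $\bigotimes_iW(x_i)$ with $x_i=2\pi h_i/3$. By Eq.~(\ref{eq:dom}), $h_i$ lies within $1/4$ of the integer
\begin{equation}
\ell_i=P_i\!\!\sum_{j:\,\bR_{ij}=\pm\bR_0}\!\!P_j\in\{0,1,2\}.
\end{equation}
Choose $\varphi(x)=\theta\ell/2$ on the arc $|x-2\pi\ell/3|<\pi/3$. Every $x_i$ is within $\pi/6$ of the center of its arc, so Eq.~(\ref{eq:round}) applies with $\beta=\pi/6$. Up to an error $\NN\eps_n$, all probes return to $\tau^z=1$, and the state acquires the phase $\exp(-i\theta\sum_i\ell_i/2)$. This is the gate (\ref{eq:gate}). For a total error $\delta$ per molecule, we take $n=O(\log\delta^{-1})$ and implement each segment with error $\delta/(4n)$ per molecule. The duration is $O[n(n/\delta)^\kappa]=O(\delta^{-2\kappa})$, uniformly for bounded $\theta$.

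It remains to assemble $H$. By polarization, the exchange-symmetric Hermitian operators are spanned by the products $O\otimes O$ with $O$ Hermitian. For mutually orthogonal projectors $P$ and $P'$,
\begin{equation}
P\otimes P'+P'\otimes P=(P+P')^{\otimes2}-P^{\otimes2}-P'^{\otimes2}.\label{eq:polar}
\end{equation}
The spectral decomposition of $O$ then shows that $H$ is an on-site term plus a finite real combination of the generators in Eq.~(\ref{eq:gate}). A Suzuki formula \cite{suzuki91} of even order $p'$ with step $\Delta$ has error $O(\NN\Delta^{p'+1})$ per step, by the same commutator bound \cite{childs21}. Choose $\Delta$ of order $\eps^{1/p'}$ with $t/\Delta$ an integer, and choose $\delta$ of order $\eps\Delta$. The ideal gates leave the auxiliary qubits in their initial states, so the errors add and give Eq.~(\ref{eq:main}). The duration is $O[t\Delta^{-1}(\eps\Delta)^{-2\kappa}]$. Taking $p$ and $p'$ large enough proves Eq.~(\ref{eq:time}).

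\section{Kitaev honeycomb}

The Kitaev Hamiltonian in a magnetic field $\mathbf b$,
\begin{equation}
H_K=-\sum_{\alpha=x,y,z}J_\alpha\sum_{\alpha\textrm{-links}}S_i^\alpha S_j^\alpha+\sum_i\mathbf b\cdot\mathbf S_i,
\end{equation}
has the form (\ref{eq:target}) for all $J_\alpha$ and $\mathbf b$. Uniform pulses therefore reproduce its evolution with a total error $\delta$ in a time $Ct(\NN t/\delta)^\gamma$. Since this bounds the error of the full state, no assumption about the stability of the spin liquid is needed.

For this model, a single commutator is enough. Measure the polar angle $\Phi$ from the direction of the $\alpha$-links, and take
\begin{equation}
w(\bR)=\frac{v(\Phi)}{R^3},\qquad v(\Phi)=\frac{1+2\cos2\Phi}3.\label{eq:w}
\end{equation}
This is the kernel of Ref.~\cite{ghr}. It equals $1$ on the $\alpha$-links and vanishes on the other links. The three numbers $v(\Phi)$ and $v(\Phi\pm2\pi/3)$ add up to $1$, and so do their squares. At most one of them is negative, and it is at least $-1/3$, so their moduli add up to at most $5/3$.

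We also need two lattice sums. On the unit triangular lattice, $\zeta=\sum R^{-3}=11.034\ldots$ \cite{topping27}. That lattice consists of the two honeycomb sublattices $\cA$ and $\cB$ together with the hexagon centers. Seen from an $\cA$ site, the other $\cA$ sites contribute $3^{-3/2}\zeta$. The $\cB$ sites and the centers are related by inversion and share the remainder equally. Hence
\begin{equation}
\sum_{j\in\cA}R_{ij}^{-3}<2.13,\qquad\sum_{j\in\cB}R_{ij}^{-3}<4.46.\label{eq:sums}
\end{equation}
All sites beyond the three nearest have $R\ge\sqrt3$. Grouping them into triples related by $2\pi/3$ rotations, we find
\begin{equation}
\sum_{R>1}w^2=\frac13\sum_{R>1}R^{-6}<\frac{3.59}{3\cdot3^{3/2}}<\frac14.
\end{equation}
Equation (\ref{eq:dom}) thus holds with $m=0$.

The construction becomes much simpler if the pulses may differ between $\cA$ and $\cB$, for example through a staggered light shift. The flags, probes, and commutators can then all be dropped. Our target is the Floquet Kitaev model
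\begin{equation}
U_F=U_zU_yU_x,\quad U_\alpha=\exp\Big(i\theta\sum_{\alpha\textrm{-links}}\sigma_i^\alpha\sigma_j^\alpha\Big).\label{eq:UF}
\end{equation}
It conserves all plaquette fluxes and is exactly solvable by Majorana fermions \cite{po17}. At small $\theta$, it realizes the gapped non-Abelian phase without a magnetic field \cite{kalinowski23,sun23}.

The angle need not be very small. In the flux-free sector, $U_\alpha$ acts on the fermions at momentum $\mathbf k$ as $e^{2i\theta\mathbf n_\alpha\cdot\boldsymbol\sigma}$, where $\mathbf n_\alpha=(\cos\mathbf k\!\cdot\!\boldsymbol\delta_\alpha,\sin\mathbf k\!\cdot\!\boldsymbol\delta_\alpha,0)$ and $\boldsymbol\delta_\alpha$ are the link vectors. With $c=\cos2\theta$, the eigenphases $\pm\omega$ of the product satisfy
\begin{equation}
\cos\omega=\frac{c(3-c^2)}2-\frac{c(1-c^2)}2\Big|\sum_\alpha e^{i\mathbf k\cdot\boldsymbol\delta_\alpha}\Big|^2.
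\end{equation}
The right-hand side lies between $\cos6\theta$ and $c(3-c^2)/2$. The gaps at $\omega=0$ and $\omega=\pi$ thus stay open, and the Chern number is unchanged, throughout $0<\theta<\pi/6$.

Our second result concerns any sample whose $\NN_\cA$ molecules on $\cA$ each have all three neighbors. \textit{Using only the four states with $N\le1$, for every $\theta$ and $n\ge1$ there is a sequence of duration at most $15\pi n/(2d^2)$ whose evolution operator obeys}
\begin{equation}
\|U-U_F\|\le12\,\NN_\cA|\theta|\sqrt{n+1}\;e^{-\pi n/16}.\label{eq:second}
\end{equation}

In the next section, we obtain from these four states the purely intersublattice interaction
\begin{equation}
H_\alpha=\lambda\sum_{i\in\cA}\sigma_i^\alpha h_i,\quad h_i=\sum_{j\in\cB}w_{ij}\sigma_j^\alpha,\quad\lambda=\frac{d^2}5,\label{eq:AB}
\end{equation}
with $w$ from Eq.~(\ref{eq:w}). Let $i'$ be the partner of $i$ on its $\alpha$-link. The three $\cB$ sites at distance $2$ have $w=1/8$, $0$, and $0$. Grouping the more distant ones into triples and using Eq.~(\ref{eq:sums}) gives
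\begin{equation}
\|h_i-\sigma_{i'}^\alpha\|\le\frac18+\frac59\Big(4.46-3-\frac38\Big)<\frac34.\label{eq:sign}
\end{equation}
The partner thus outweighs the whole tail, and $\textrm{sgn}\,h_i=\sigma^\alpha_{i'}$ holds as an operator identity.

We evolve under $H_\alpha$ in segments of length $\pi/(4\lambda)$ and rotate only the $\cA$ spins between segments. All $\sigma_j^\alpha$ on $\cB$ are conserved, so each $\cA$ spin undergoes its own sequence $W(x_i)$, with $x_i=\pi h_i/2$ and with $\sigma^\alpha$ in the role of $\sigma^z$. Take $\varphi(x)=-\theta\,\textrm{sgn}(\sin x)$. By Eq.~(\ref{eq:sign}), $x_i$ is at least $\beta=\pi/8$ away from the jumps of $\varphi$. Equation (\ref{eq:round}) then shows that $W(x_i)$ is within $\eps_n$ of $e^{i\theta\sigma_i^\alpha\sigma_{i'}^\alpha}$. Summing the errors over $i$ and $\alpha$ proves Eq.~(\ref{eq:second}), and $6n$ segments take the stated time.

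Local errors do not grow with the sample. The realized gate is $U_\alpha\prod_i\mathcal E_i$, where $\mathcal E_i$ acts on spin $i$, is diagonal in the $\cB$ spins, and is within $\eps_n$ of the identity. Flipping a $\cB$ spin $j$ changes $\mathcal E_i$ by at most $2\eps_n$. For $j\ne i'$, the change is also at most $\pi n|w_{ij}|$, since $\|dW/dx\|\le n$. Summing the smaller bound over $i$ shows that the commutator of $\prod_i\mathcal E_i$ with any single-site Pauli operator is $O(n^{2/3}\eps_n^{1/3})$, independently of $\NN$.

On the infinite lattice, the logarithmic cost is optimal among sequences built from $H_\alpha$ and rotations of the $\cA$ spins, provided $\sin\theta\ne0$. The distant $\cB$ sites on the link axis have couplings $(3k+1)^{-3}$, each smaller than the sum of the later ones, so their signed sums fill an interval. The possible fields with $\sigma_{i'}^\alpha=1$ therefore contain an interval $I$. Consider a sequence of duration $T$ and error $\eps$ per spin, and let $\Gamma(h)=\bra\uparrow W\ket\uparrow-e^{i\theta}$. This function is entire, with $|\Gamma|\le2e^{3\lambda T}$ on the disk $|h|\le3$ and $|\Gamma|\le\eps$ on $I$. On $-I$, it satisfies $|\Gamma|\ge2|\sin\theta|-\eps$. The two-constants theorem on the disk slit along $I$ gives
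\begin{equation}
2|\sin\theta|-\eps\le\eps^{\xi}\big(2e^{3\lambda T}\big)^{1-\xi},
\end{equation}
where the harmonic measure $\xi\in(0,1)$ depends only on $I$. Hence $T$ must grow at least as $\log\eps^{-1}$.

For a first experiment, a short sequence is preferable to an asymptotic one. The three-segment pulse of Ref.~\cite{cummins03} serves this purpose. For unit vectors $\mathbf m$ and $\mathbf m'=q\,\mathbf m+\sqrt{1-q^2}\,\mathbf m_\perp$, where $\mathbf m_\perp\perp\mathbf m$, it reads
\begin{align}
W&=e^{-i\chi h\sigma_{\mathbf m}/2}\,e^{-i\pi h\sigma_{\mathbf m'}/2}\,e^{-i\chi h\sigma_{\mathbf m}/2}\nonumber\\
&=e^{-i\chi h\sigma_{\mathbf m}}\Big(\cos\frac{\pi h}2-iq\sigma_{\mathbf m}\sin\frac{\pi h}2\Big)\nonumber\\
&\quad-i\sqrt{1-q^2}\,\sigma_{\mathbf m_\perp}\sin\frac{\pi h}2 .
\end{align}
The derivative at $h=1$ is $-(\chi q+\pi/2)e^{-i\chi\sigma_{\mathbf m}}$, which vanishes for $q=-\pi/(2\chi)$. The half-trace at $h=1$ is then $\pi\sin\chi/(2\chi)$. We set it equal to $\cos\theta$ and orient the axes so that $W=e^{i\theta\sigma^\alpha}$ at $h=1$. Reversing $h$ replaces $W$ by $W^\dagger$. The link gate is therefore exact when the tail is absent, and every correction linear in a tail coupling vanishes, at all distances.

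For $\theta=\pi/8$, we get $\chi\approx1.69$ and a period $T=3(2\chi+\pi)/(2\lambda)\approx49/d^2$. The phase accumulated on each link corresponds to
\begin{equation}
J=4\theta/T\approx0.032\,d^2.
\end{equation}
For comparison, the 25-state scheme of Ref.~\cite{ghr}, which does not distinguish the sublattices, gives $0.0284\,d^2$ with the full tail. The short sequence does leave terms quadratic in the tail couplings. Suppressing them requires longer sequences, such as those of Eq.~(\ref{eq:second}), and lowers $J$.

\section{Microwave pulses}

We still have to produce Eqs.~(\ref{eq:direct}) and (\ref{eq:AB}). Let $\cL$ be the subspace of working levels that holds the spin and any auxiliary qubits. We apply a single-molecule unitary $Y$, wait, and apply $Y^\dagger$. We call this a frame. By the Lie--Trotter formula, rapid cycling through finitely many frames produces the time-weighted average of the conjugated interactions \cite{haeberlen68}. On-site terms are added by small rotations in each cycle.

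To prevent leakage, we use each frame three times, with the complement of $\cL$ multiplied in turn by the three cube roots of unity. A two-body term changes the number of molecules outside $\cL$ by at most two, so all terms that change this number cancel. We may therefore project the interaction onto $\cL$.

Two types of frame suffice. The first maps a state $\ket u\in\cL$ to $(\ket{0,0}+\ket\be)/\sqrt2$ and its orthogonal complement in $\cL$ to storage levels. The second maps two orthonormal states $\ket u$ and $\ket v$ to $(\ket{0,0}\pm\ket\be)/\sqrt2$ and the rest to storage levels. The projection of $\ket b\!\bra{0,0}$ is $e_bP_u/2$ in the first case and $e_b(\sigma^z+i\sigma^y)/2$ in the second. Here $P_u=\ket u\!\bra u$, and the Pauli matrices act on the span of $\ket u$ and $\ket v$. Equation (\ref{eq:V}) becomes, respectively,
\begin{equation}
\frac{\be\cdot D\be}{6R^3}\,P_u\otimes P_u,\qquad\frac{\be\cdot D\be}{6R^3}\,(\sigma^z\sigma^z+\sigma^y\sigma^y).\label{eq:frames}
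\end{equation}

The matrices $\be\be^T$ span all real symmetric $Q$. Moreover, since $D$ is traceless, the prefactors for three orthogonal choices of $\be$ add up to zero. The negative of any term in Eq.~(\ref{eq:frames}) is thus the sum of two others. Every real linear combination of these terms is consequently available, up to a positive factor that does not depend on the sample.

Changing the basis within the span of $\ket u$ and $\ket v$ gives $\sigma^z\sigma^z+\sigma^x\sigma^x$ and $\sigma^x\sigma^x+\sigma^y\sigma^y$, and hence $\sigma^z\sigma^z=(P_u-P_v)^{\otimes2}$ alone. Combining this with frames of the first type gives $P_u\otimes P_v+P_v\otimes P_u$. By the spectral theorem, we obtain $O\otimes O$ for every Hermitian $O$, and therefore every exchange-symmetric Hermitian operator. All direct Hamiltonians (\ref{eq:direct}) can thus be realized. For $S=1/2$ with a flag and a probe, $\cL$ has dimension eight, and the seven $N=3$ states provide enough storage.

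For Eq.~(\ref{eq:AB}), $\cL$ is two-dimensional and no storage is needed. Choose the spin basis so that $\sigma^\alpha$ plays the role of $\sigma^z$. Let $\hat x$ point along the $\alpha$-links, and let $\hat z$ be normal to the lattice. We use frames of the second type with vectors $\be_\cA$ and $\be_\cB=\pm\be_\cA$ on the two sublattices, so that the prefactor becomes $\be_i\cdot D\be_j/(6R^3)$.

Let $\be_\cA$ equal $\hat x$, $\hat y$, and $\hat z$ for one third of the time each. All couplings within a sublattice then cancel because $\textrm{Tr}\,D=0$. For half of each frame, we conjugate the $\cB$ spins by $\sigma^z$, which cancels $\sigma^y\sigma^y$ between the sublattices. Finally, we take the relative sign of $\be_\cB$ to be negative for $\hat x$, positive for $\hat z$, and positive four fifths of the time for $\hat y$. The remaining Ising coupling is
\begin{equation}
\frac{-D_{xx}+\frac35D_{yy}+D_{zz}}{18R^3}=\frac{3\cos^2\Phi-\sin^2\Phi}{15R^3}=\frac{w(\bR)}5,
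\end{equation}
as required.

The sublattices need only be distinguished once. Suppose that the label $\cA$ or $\cB$ is written into an auxiliary qubit during state preparation. Then Eq.~(\ref{eq:AB}) is a direct Hamiltonian on the label and the spin, and label-dependent rotations are uniform pulses. Equation (\ref{eq:second}) thus also holds for strictly uniform driving, with a few storage levels and a duration larger by a constant factor.

\section{Outlook}

The two results have different practical status. Equations (\ref{eq:time}) and (\ref{eq:main}) settle what uniform fields can do in principle, but we have not optimized the constant $C$, and we expect it to be large for small $\gamma$. The two-sublattice sequences are explicit. For $d=4.6$~D and $a=532$~nm, the unit of time is about $7.5\ \mu$s, and the short sequence has a period of about $0.4$~ms. At $\theta=\pi/8$, taking $n=50$ guarantees an error below $10^{-3}$ per link gate with a period of about $9$~ms.

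We have not counted the pulses within the rapid cycles or their duration. A nonzero cycle time and pulse length add errors that vanish only polynomially in the ratio of dipolar to microwave rates. Pulse imperfections, hyperfine structure, and the preparation of low-energy states also require a separate analysis. Small static displacements of the molecules, on the other hand, are absorbed by the rounding. The cancellation within each sublattice holds for any positions, so Eq.~(\ref{eq:second}) survives as long as Eq.~(\ref{eq:sign}) does.

It remains open whether the slowdown in Eq.~(\ref{eq:time}) can be made polylogarithmic without sublattice labels. Finally, the interaction (\ref{eq:V}) also describes resonant exchange between $s$ and $p$ orbitals, which suggests adapting these sequences to Rydberg arrays.

\begin{thebibliography}{99}
\bibitem{yan13} B. Yan \textit{et al.}, Nature \textbf{501}, 521 (2013).
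\bibitem{christakis23} L. Christakis \textit{et al.}, Nature \textbf{614}, 64 (2023).
\bibitem{miller24} C. Miller \textit{et al.}, Nature \textbf{633}, 332 (2024).
\bibitem{kitaev06} A. Kitaev, Ann. Phys. \textbf{321}, 2 (2006).
\bibitem{manmana13} S. R. Manmana, E. M. Stoudenmire, K. R. A. Hazzard, A. M. Rey, and A. V. Gorshkov, Phys. Rev. B \textbf{87}, 081106(R) (2013).
\bibitem{ghr} A. V. Gorshkov, K. R. A. Hazzard, and A. M. Rey, Mol. Phys. \textbf{111}, 1908 (2013); arXiv:1301.5636.
\bibitem{fukui22} K. Fukui, Y. Kato, J. Nasu, and Y. Motome, Phys. Rev. B \textbf{106}, 014419 (2022); arXiv:2204.06144.
\bibitem{ajoy13} A. Ajoy and P. Cappellaro, Phys. Rev. Lett. \textbf{110}, 220503 (2013).
\bibitem{hayes14} D. Hayes, S. T. Flammia, and M. J. Biercuk, New J. Phys. \textbf{16}, 083027 (2014).
\bibitem{lee16} T. E. Lee, Phys. Rev. A \textbf{94}, 040701(R) (2016).
\bibitem{votto24} M. Votto, J. Zeiher, and B. Vermersch, arXiv:2311.10600.
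\bibitem{weimer13} H. Weimer, arXiv:1301.1342.
\bibitem{nishad23} N. Nishad, A. Keselman, T. Lahaye, A. Browaeys, and S. Tsesses, arXiv:2306.07041.
\bibitem{kalinowski23} M. Kalinowski, N. Maskara, and M. D. Lukin, Phys. Rev. X \textbf{13}, 031008 (2023).
\bibitem{evered25} S. J. Evered \textit{et al.}, Nature \textbf{645}, 341 (2025).
\bibitem{choi17} S. Choi, N. Y. Yao, and M. D. Lukin, Phys. Rev. Lett. \textbf{119}, 183603 (2017).
\bibitem{gong26} W. Gong, M. Votto, and S. Choi, arXiv:2609.03045.
\bibitem{micheli06} A. Micheli, G. K. Brennen, and P. Zoller, Nat. Phys. \textbf{2}, 341 (2006).
\bibitem{cesa26} F. Cesa, A. Di Fini, D. A. Korbany, R. Tricarico, H. Bernien, H. Pichler, and L. Piroli, arXiv:2601.16961.
\bibitem{kraus07} C. V. Kraus, M. M. Wolf, and J. I. Cirac, Phys. Rev. A \textbf{75}, 022303 (2007).
\bibitem{hu25} H.-Y. Hu \textit{et al.}, arXiv:2508.19075.
\bibitem{jones03} J. A. Jones, Phys. Rev. A \textbf{67}, 012317 (2003).
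\bibitem{ichikawa13} T. Ichikawa, U. G\"ung\"ord\"u, M. Bando, Y. Kondo, and M. Nakahara, Phys. Rev. A \textbf{87}, 022323 (2013).
\bibitem{kanaar23} D. W. Kanaar and J. P. Kestner, arXiv:2310.16159.
\bibitem{judson90} R. S. Judson, K. K. Lehmann, H. Rabitz, and W. S. Warren, J. Mol. Struct. \textbf{223}, 425 (1990).
\bibitem{boscain14} U. Boscain, M. Caponigro, and M. Sigalotti, J. Differ. Equ. \textbf{256}, 3524 (2014).
\bibitem{low16} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016).
\bibitem{haah19} J. Haah, Quantum \textbf{3}, 190 (2019).
\bibitem{motlagh24} D. Motlagh and N. Wiebe, PRX Quantum \textbf{5}, 020368 (2024).
\bibitem{childs13} A. M. Childs and N. Wiebe, J. Math. Phys. \textbf{54}, 062202 (2013).
\bibitem{jurdjevic72} V. Jurdjevic and H. J. Sussmann, J. Differ. Equ. \textbf{12}, 313 (1972).
\bibitem{childs21} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X \textbf{11}, 011020 (2021).
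\bibitem{suzuki91} M. Suzuki, J. Math. Phys. \textbf{32}, 400 (1991).
\bibitem{topping27} J. Topping, Proc. R. Soc. Lond. A \textbf{114}, 67 (1927).
\bibitem{po17} H. C. Po, L. Fidkowski, A. Vishwanath, and A. C. Potter, Phys. Rev. B \textbf{96}, 245116 (2017).
\bibitem{sun23} B.-Y. Sun, N. Goldman, M. Aidelsburger, and M. Bukov, PRX Quantum \textbf{4}, 020329 (2023).
\bibitem{cummins03} H. K. Cummins, G. Llewellyn, and J. A. Jones, Phys. Rev. A \textbf{67}, 042308 (2003).
\bibitem{haeberlen68} U. Haeberlen and J. S. Waugh, Phys. Rev. \textbf{175}, 453 (1968).
\end{thebibliography}

\end{document}
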